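# Elementary splittings of Dehn fillings without the Rips machine

Claude

*Autonomous unpublished manuscript*

**Abstract.** Groves and Manning proved that if a relatively hyperbolic group has no elementary splitting, then neither do its long Dehn fillings. We give a short proof of this theorem, and of its companion about one-endedness, under weaker hypotheses. The Rips machine is replaced by a double count in a graph of arcs of fixed length. No shortening argument is needed.

## 1. Introduction

Thurston showed that all but finitely many Dehn fillings of a one-cusped hyperbolic 3-manifold are hyperbolic. In the group-theoretic version, due to Osin [O3] and Groves–Manning [GM1], long fillings of a relatively hyperbolic group are relatively hyperbolic. This leaves open whether the quotients split. Groves and Manning later settled that question.

**Theorem 1.1** ([GM2, Theorem 1.1]). *Let $G$ be hyperbolic relative to virtually polycyclic subgroups. If $G$ has no elementary splitting, then no sufficiently long filling of $G$ has one.*

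In a relatively hyperbolic pair $(G,\mathcal P)$, the group $G$ is finitely generated and $\mathcal P=\{P_i\}$ is a finite family of proper finitely generated subgroups. A subgroup is *parabolic* if it is conjugate into some $P_i$, and *elementary* if it is parabolic or virtually cyclic (possibly finite). Splittings are always nontrivial. An *elementary splitting* is one over an elementary subgroup, and it need not be relative to $\mathcal P$.

### 1.1. Main results

A *filling* is a quotient $\pi\colon G\to G/\langle\!\langle\bigcup K_i\rangle\!\rangle$ with $K_i\trianglelefteq P_i$. Its peripheral subgroups are the $\pi(P_i)$. A statement holds for *sufficiently long* fillings if it holds whenever the $K_i$ avoid a suitable finite subset of $G\smallsetminus\{1\}$. A group is *slender* if all its subgroups are finitely generated. We call a filling

- *admissible* if $P_i/K_i$ is slender whenever $P_i$ is not finitely presented;
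- *$\mathcal M$-finite* if $P_i/K_i$ is finite whenever $P_i$ has more than one end.

**Theorem 1.2.** *If $(G,\mathcal P)$ is relatively hyperbolic and has no elementary splitting, then no sufficiently long admissible filling has an elementary splitting.*

**Theorem 1.3.** *Let $(G,\mathcal P)$ be relatively hyperbolic. Suppose that $G$ is one-ended and does not split over a parabolic subgroup relative to $\mathcal P$. Then every sufficiently long admissible $\mathcal M$-finite filling is one-ended and does not split over a parabolic subgroup.*

Virtually polycyclic groups are finitely presented, so Theorem 1.2 implies Theorem 1.1. Theorems 1.2 and 1.3 contain the two main results of [GM2], numbered 1.6 and 1.8 there. (The splitting hypothesis in Theorem 1.3 is equivalent to the absence of proper peripheral splittings [Bo, Proposition 5.1].) Both of those results assume that every $P_i/K_i$ is slender, that the filling is $\mathcal M$-finite, and that subgroups of $G$ without nonabelian free subgroups are finitely generated.

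### 1.2. Earlier work

The proof in [GM2] makes the splittings of the fillings acylindrical and passes to a limiting $\mathbb R$-tree. It then applies the Rips machine [BF, GLP] in the form given by Guirardel [Gu]. Their second theorem also uses the Rips–Sela shortening argument [RS]. Dasgupta [Da] treats splittings relative to $\mathcal P$, again through the Rips machine.

We keep the first two steps, in a shorter form that uses trees of cylinders [Bo, GL] and Sela's commutator argument [Se]. We then obtain the splitting directly from the $\mathbb R$-tree, in Theorem 4.1. Results of this kind are known consequences of the Rips machine. To our knowledge the proof given here is new.

The proof uses a graph of arcs of a fixed length, an analogue of Rauzy's graph of factors of a word [Ra]. The count in this graph is modeled on the count of special factors [Ca]. It plays the role of the inequality for independent generators in [GLP].

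For Theorem 1.3 we use Dunwoody's bound on tracks [Du] and a lemma of Shenitzer–Swarup type (compare [Wi, To]). We prove both in the form needed. No result of [GM2] is used, and we do not revisit its applications to boundaries.

### 1.3. Outline

Section 2 collects background, and Section 3 makes splittings acylindrical. Section 4 is the replacement for the Rips machine and does not involve relative hyperbolicity. Section 5 proves the main theorems.

## 2. Preliminaries

### 2.1. Trees and tracks

A *$G$-tree* is a simplicial tree with an action of $G$ without inversions. It is *nontrivial* if $G$ fixes no vertex. Arcs in $\mathbb R$-trees are nondegenerate, and their stabilizers are taken pointwise. We use the following standard facts [Sr, CM].

- A finitely generated group of elliptic isometries of an $\mathbb R$-tree fixes a point.
- If there are hyperbolic elements, the union of their axes is the minimal invariant subtree.
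- If the axes of $g$ and $g'$ share at most one point, then $gg'$ is hyperbolic and its axis shares an arc with each of them.

Also, a slender group acting on a simplicial tree fixes a point or preserves a line [DS, Lemma 1.1].

Suppose the edges of a $G$-tree are partitioned invariantly into subtrees, called *cylinders*. Joining each cylinder to each of its vertices gives a bipartite $G$-tree, the *tree of cylinders*.

Let $G$ be finitely generated, and finitely presented relative to a finite family $\mathcal H$ of finitely generated subgroups. Take a Cayley graph whose generators include generators of each $H\in\mathcal H$. Cone off the subgraph on each coset $gH$, attach the finitely many orbits of relators, and triangulate. The resulting *presentation complex* $X$ is simply connected and has finitely many orbits of cells. The action is free except at the cone points, whose stabilizers are the conjugates of members of $\mathcal H$.

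A *track* is a connected bicollared graph in $X$ that misses the vertices. Tracks separate $X$. So an invariant locally finite family of disjoint, invariantly co-oriented tracks has a dual $G$-tree, in which $\mathcal H$ is elliptic.

If $G$ acts on an $\mathbb R$-tree $T$ with $\mathcal H$ elliptic, there is an equivariant map $f\colon X^{(0)}\to T$. Each edge of $X$ then spans a segment of $T$, called a *side*. Each triangle spans a possibly degenerate tripod, with a *center* and three *legs*.

### 2.2. Elementary subgroups

Let $(G,\mathcal P)$ be relatively hyperbolic. An element is *loxodromic* if it has infinite order and is not parabolic. The following facts are standard [O1, O2, Tu].

**(R1)** $G$ is finitely presented relative to $\mathcal P$. The family $\mathcal P$ is almost malnormal: $P_i\cap hP_jh^{-1}$ is finite unless $i=j$ and $h\in P_i$.

**(R2)** A subgroup without loxodromic elements is finite or parabolic.

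**(R3)** A loxodromic $g$ lies in a unique maximal virtually cyclic subgroup,
$$E(g)=\{h : hg^kh^{-1}=g^{\pm k}\text{ for some }k\ge1\},$$
and $G$ is hyperbolic relative to $\mathcal P\cup\{E(g)\}$. A subgroup that contains $g$ and does not lie in $E(g)$ contains a nonabelian free group.

### 2.3. Dehn filling

The *cusped space* [GM1] is the Cayley graph with a combinatorial horoball attached to each peripheral coset. A horizontal edge at depth $k$ joins points at word distance at most $2^k$. For a filling we use the images of fixed generators of $G$.

**Theorem 2.1** ([O3, GM1]; for the constant, [Ag, Theorem A.43]). *There is $\delta$ with the following property. For each finite $F\subset G$, every sufficiently long filling is injective on $F$, embeds each $P_i/K_i$, and is hyperbolic relative to these subgroups, with $\delta$-hyperbolic cusped space.*

The next proof develops a suggestion made in [GM2, Section 2.2].

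**Lemma 2.2.** *Let $g$ be loxodromic and $h\notin E(g)$. For sufficiently long fillings $\pi$, the map $\pi$ is injective on $E(g)$, the element $\pi(g)$ is loxodromic, and $\pi(h)\notin E(\pi(g))$.*

*Proof.* Regard $\pi$ as a filling of $(G,\mathcal P\cup\{E(g)\})$ with trivial last kernel. By Theorem 2.1 and almost malnormality, $E(g)$ embeds, $\pi(g)$ is loxodromic, and $E(\pi(g))=\pi(E(g))$. Choose $k\ge1$ with $\langle g^k\rangle$ normal in $E(g)$. Then $hg^kh^{-1}\ne g^{\pm k}$, and this persists in long fillings. So $\pi(h)\notin\pi(E(g))$. ∎

In particular, long fillings of a non-elementary group are non-elementary.

## 3. Acylindrical splittings

**Lemma 3.1.** *There is $C$ such that the following holds in $G$ and in all its sufficiently long fillings. Every elementary subgroup $E$ with $|E|>C$ lies in a subgroup $\hat E$ such that*
$$|\hat E\cap h\hat Eh^{-1}|\le C\qquad\text{for all }h\notin\hat E .$$
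*Here $\hat E=E(g)$ if $E$ contains a loxodromic $g$, and otherwise $\hat E$ is conjugate to a peripheral subgroup.*

*Proof.* In the cusped space, a path of length $r$ between group elements gives a word of length at most $r2^r$. So the number of elements that move a given vertex of the Cayley graph by at most $r$ is bounded independently of the filling.

A finite subgroup $F$ has an orbit of diameter at most $4\delta+2$ [BH, III.Γ.3.3]. If this orbit is deeper than $4\delta+2$, it lies in a single horoball and $F$ is parabolic. Otherwise $F$ moves a vertex of the Cayley graph a bounded distance.

If $F$ fixes two points at infinity, then it moves each point of a geodesic joining them by an amount bounded in terms of $\delta$. That geodesic meets the Cayley graph. Hence there is a uniform $N$ such that $|F|\le N$ whenever $F$ is non-parabolic or fixes two points at infinity.

Put $C=2N$. By (R1)–(R3), the group $\hat E$ exists and $\hat E\cap h\hat Eh^{-1}$ is finite. If $\hat E$ is peripheral, this intersection fixes the centers of two horoballs. If $\hat E=E(g)$, a subgroup of index at most two of the intersection fixes both fixed points of $g$. ∎

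Fix this $C$. Call an action on a simplicial tree *acylindrical* if every segment with three edges has stabilizer of order at most $C$.

**Lemma 3.2.** *Let $\Gamma$ be $G$ or a sufficiently long filling. Suppose that $\Gamma$ is non-elementary and splits over an elementary subgroup $E$. Then there is a nontrivial acylindrical $\Gamma$-tree with elementary edge stabilizers, in which the vertex groups of the splitting are elliptic. If $E$ is finite or parabolic, so are the edge stabilizers.*

*Proof.* If $|E|\le C$, use the Bass–Serre tree. Otherwise, label the edge $gE$ of that tree by the coset $g\hat E$. Let the cylinders be the maximal connected unions of edges with a common label, and pass to the tree of cylinders.

The stabilizer of a cylinder labeled $g\hat E$ lies in $g\hat Eg^{-1}$. This gives the claims about edge stabilizers, and shows that $\Gamma$ fixes no cylinder. It fixes no old vertex either.

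A segment with three edges contains two cylinders that share an old vertex. These have different labels, so Lemma 3.1 bounds the stabilizer of the segment. ∎

## 4. Splittings from actions on $\mathbb R$-trees

Let $G$ act on an $\mathbb R$-tree $T$. For an arc $I$, let $F_\epsilon(I)$ be the set of elements that move both endpoints of $I$ by less than $\epsilon$. Call $I$ *loose* if $F_\epsilon(I)$ is infinite for every $\epsilon>0$.

**Theorem 4.1.** *Let $G$ be finitely generated, and finitely presented relative to a finite family $\mathcal H$ of finitely generated subgroups. Suppose that $G$ acts on an $\mathbb R$-tree $T$ with $\mathcal H$ elliptic, fixing no point and preserving no line. Assume that*

1. *the finite arc stabilizers have bounded order;*
2. *there is an invariant family $\mathcal L$ of lines, any two sharing at most one point, such that each loose arc lies in one of them.*

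*Then $G$ splits relative to $\mathcal H$ over a subgroup that is finite or preserves a line of $T$.*

For the rest of this section, suppose that there is no such splitting.

### 4.1. Loose arcs

**Lemma 4.2.** *The minimal subtree of $T$ contains no loose arc.*

*Proof.* Suppose it does. Since $G$ is countable, some $\ell_0\in\mathcal L$ shares an arc with the axis $A$ of an element $g$. We may assume $A\ne\ell_0$. Indeed, if $A=\ell_0$, take $h$ with $h\ell_0\neq\ell_0$ and replace $g$ by $ghgh^{-1}$. Choose $X$ and $f$ so that some edge from $1$ to $g$ spans a segment $J=[x,gx]\subset A$ sharing an arc with $\ell_0$.

A *piece* of a segment is a nondegenerate intersection with a line of $\mathcal L$. Each leg has at most one piece containing the center of its tripod, and there are finitely many orbits of legs. Choose $r>0$ smaller than the lengths of all these pieces and of $J\cap\ell_0$.

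Let $\Lambda$ be the graph with vertex set $\{*\}\sqcup\mathcal L$ and with an edge $(\ell,p)$ from $*$ to $\ell$ for each $p\in\ell$. To an oriented segment $I$ associate a loop $\gamma(I)$ at $*$, as follows. For each piece $[p,q]=I\cap\ell$ of length at least $r$, in order, go out along $(\ell,p)$ and return along $(\ell,q)$.

Let $[a,b]$ be a side of a tripod with center $c$. If $c$ cuts a piece in two, then both parts are longer than $r$. Hence $\gamma([a,b])\simeq\gamma([a,c])\,\gamma([c,b])$. So the boundary of each triangle gives a null-homotopic loop, and $\gamma$ extends to an equivariant map $X\to\Lambda$.

Lift this map to the universal cover $\tilde\Lambda$. The action of $G$ lifts uniquely so that $X\to\tilde\Lambda$ is equivariant. Thus $\tilde\Lambda$ is a $G$-tree in which $\mathcal H$ is elliptic and each edge stabilizer preserves a line of $\mathcal L$.

Each line meets $A$ in a connected set. So the reduced form of $\gamma(J)\gamma(gJ)\cdots\gamma(g^{k-1}J)$ has two edges for each line that occurs in it. The lines $g^i\ell_0$ with $0\le i<k$ all occur, and they are distinct because $\ell_0\neq A$. Hence $g$ has unbounded orbits in $\tilde\Lambda$, and we obtain a forbidden splitting. ∎

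Replace $T$ by its minimal subtree. The members of $\mathcal H$ remain elliptic, and now no arc is loose. This has two consequences.

First, for arcs $J,J'$ and $r>0$, *only finitely many $g$ satisfy $|J\cap gJ'|\ge r$.* Otherwise compactness gives distinct elements $g_k$ and oriented arcs $I_k\subset J$ of length $r$ such that $I_k\to I$ and $g_k^{-1}I_k$ converges in $J'$. The elements $g_kg_l^{-1}$ then show that $I$ is loose.

Second, *the stabilizer $G_d$ of a direction $d$ at a point of $T$ is finite.* Indeed, each finite subset of $G_d$ fixes an arc, so hypothesis (1) applies.

### 4.2. The complex of windows

Fix $X$ and $f$. Let $\mathcal K$ be the family of all nondegenerate sides and legs, with both orientations. It has finitely many orbits. Call the initial directions of its members *marked*. Let $B$ be the countable set of endpoints of the intersections $J\cap J'$, for $J,J'\in\mathcal K$. Since directions have finite stabilizers, we can choose $m>0$ so that

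- members of $\mathcal K$ are longer than $m$, and any two with the same initial direction share an initial arc of length $m$;
- no two points of $B$ are at distance exactly $m$.

A *window* is an unoriented arc of length $m$ contained in a member of $\mathcal K$. Sliding a window along $J\in\mathcal K$ parametrizes the windows in $J$ by an interval. By the first consequence above, each such interval meets only finitely many others, and it meets them in subintervals. So the windows form a locally finite metric graph $R$, on which $G$ acts properly and cocompactly.

Each marked direction $d$ determines a window $w_d$ starting in that direction. A *turn* is a pair $\{a,d\}$ consisting of the directions of two nondegenerate legs of a tripod at its center. The windows in $w_a\cup w_d$ form a path $\rho(a,d)$ of length $m$ in $R$, from $w_a$ to $w_d$.

Build a 2-complex $Y$ from $R$ by adding

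- a vertex, called an *apex*, for each point of $T$ that is a center or lies in $f(X^{(0)})$;
- an edge, called a *spoke*, from the apex $v$ to $w_d$, for each marked direction $d$ at $v$;
- a 2-cell, called a *sector*, for each turn $\{a,d\}$, bounded by $\rho(a,d)$ and two spokes.

Subdivide $R$ invariantly so that there are no inversions and the $w_d$ are vertices. Triangulate each sector by coning from its apex. Then $Y$ has finitely many orbits of cells, the stabilizer of a cell fixes it pointwise, and edge stabilizers are finite.

*There is an equivariant map $X\to Y$.* To $[p,q]\in\mathcal K$ associate the path $\sigma[p,q]$ that leaves the apex $p$ along a spoke, slides a window along $[p,q]$, and follows a spoke to the apex $q$. Degenerate segments give constant paths. If the center $c$ of a tripod is interior to its side $[p,q]$, then the sector of the corresponding turn gives a homotopy $\sigma[p,q]\simeq\sigma[p,c]\,\sigma[c,q]$. So the boundary of every triangle of $X$ maps to a null-homotopic loop, as required.

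### 4.3. A minimal subcomplex

Let $Y'$ be a minimal invariant subcomplex of $Y$ that receives an equivariant map from $X$. It is connected. It is not a single vertex, because $G$ fixes no point of $T$.

**Lemma 4.3.** *There is no nonempty invariant subpolyhedron $Z\subset Y'$ with both of the following properties.*

1. *It has an invariant product neighborhood $Z\times(-1,1)$, with $G$ acting trivially on the second factor.*
2. *Either $Z$ consists of isolated points with finite stabilizers, or an equivariant map $Z\to T$ takes each component homeomorphically onto a line.*

*Proof.* Suppose that $Z$ exists, and let $\phi\colon X\to Y'$ be equivariant and piecewise linear. After moving $Z$ slightly in its product neighborhood, $\phi$ is transverse to $Z$. The components of $\phi^{-1}(Z)$ are tracks, and the stabilizer of each is finite or preserves a line of $T$. So the dual tree is trivial. That is, some component $U$ of $X\smallsetminus\phi^{-1}(Z)$ is invariant.

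Shrink $U$ slightly along its frontier. Each component $V$ of $X\smallsetminus U$ is attached along a single track, which maps into a parallel copy $z$ of a component of $Z$. The stabilizer of $V$ preserves $z$. The stabilizer of a vertex in $V$ is elliptic in $T$, so it fixes a point of $z$. The other cells have trivial stabilizers, and $z$ is contractible. We can therefore redefine $\phi$ on each $V$, cell by cell and equivariantly, so that it takes values in $z$.

The new map misses $Z$, so it misses the orbit of an interior point of a maximal cell. Radial projection then gives a map into a proper invariant subcomplex of $Y'$. This contradicts minimality. ∎

If an edge of $Y'$ lay in no triangle, the orbit of its midpoint would contradict Lemma 4.3. If it lay in exactly one triangle, we could collapse the orbit of that triangle. So **every edge of $Y'$ lies in at least two triangles.** In particular, $Y'$ is a union of whole sectors.

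### 4.4. The count

Let $R'=R\cap Y'$, and let $\mathcal D$ be the set of directions whose spokes lie in $Y'$. Write $\deg d$ for the number of sectors of $Y'$ along the spoke of $d$. Write $\mu$ for the number of sectors of $Y'$ along an edge of $R'$. Both numbers are at least $2$.

**Lemma 4.4.** *Both numbers are always equal to $2$.*

*Proof.* For a metric graph with a proper cocompact action without inversions, and an invariant function $u$ on its edges, set $\int u=\sum u(e)\,|e|/|G_e|$, summed over orbits of edges. Put $\operatorname{vol}=\int1$. By the orbit–stabilizer formula, integrals are unchanged by summing over the fibers of an equivariant piecewise isometry.

Let $W$ be the graph of oriented windows in $R'$, and put
$$n_0=\sum_{d\in\mathcal D/G}\frac1{|G_d|},\qquad n_1=\sum_{d\in\mathcal D/G}\frac{\deg d}{|G_d|}.$$
Each ordered turn of $Y'$ gives a path of length $m$ in $W$, and these paths cover $W$ with multiplicity $\mu$. Hence
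$$\int_W\mu=mn_1.\tag{1}$$

Now fix $0<\epsilon<m$. Let $W_\epsilon$ be the graph of oriented arcs of length $\epsilon$ in members of $\mathcal K$, defined in the same way as $R$. Let $\psi\colon W\to W_\epsilon$ send a window to its final subarc. For generic $y\in W_\epsilon$, the windows in $\psi^{-1}(y)$ form a finite subtree of $T$, rooted at the terminal point of $y$. This tree has one leaf for each of these windows.

Suppose that $y=w_d[t-\epsilon,t]$, where $d\in\mathcal D$ and $\epsilon<t<m$, and $w_d$ is parametrized from the base point $v$ of $d$. For each turn $\{a,d\}$ of $Y'$, the window $w_a[0,m-t]\cup w_d[0,t]$ belongs to $\psi^{-1}(y)$. So at least $\deg d$ branches of the finite tree leave $v$ away from the root. The point $v$ determines the pair $(d,t)$.

The number of leaves of a rooted tree exceeds the sum, over its branch points, of the number of outgoing branches minus one. Therefore
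$$\#\psi^{-1}(y)\ \ge\sum_{(d,t)\,:\,w_d[t-\epsilon,t]=y}(\deg d-1).$$
Integrating over $y$ gives $\operatorname{vol}W\ge(m-\epsilon)(n_1-n_0)$. Letting $\epsilon\to0$, we obtain
$$\operatorname{vol}W\ge m(n_1-n_0).\tag{2}$$

Since $\mu\ge2$ and $n_1\ge2n_0$, equations (1) and (2) give
$$mn_1=\int_W\mu\ \ge\ 2\operatorname{vol}W\ \ge\ 2m(n_1-n_0)\ \ge\ mn_1 .$$
Equality holds throughout, which proves the lemma. ∎

### 4.5. Proof of Theorem 4.1

Let $w$ be a vertex of $R'$. An edge at $w$ is determined by an end of $w$ together with a direction in which $w$ is prolonged at that end. One endpoint of $w$ is not in $B$; call it the right endpoint. There is then at most one right edge at $w$.

A sector that passes through $w$ covers the right edge and one left edge. The only other sectors at $w$ are those with a corner there. These occur when $w=w_d$ for a direction $d\in\mathcal D$ at the left endpoint. In that case there are exactly two of them, and they cover distinct left edges.

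Since $\mu=2$, there are only two possibilities.

- There are no corners, one edge on each side, and two passing sectors.
- There are two corners, two left edges, one right edge, and two passing sectors, one along each left edge.

In both cases the link of $w$ is a circle. So $Y'$ minus its apexes is a surface, and $R'$ is an invariant train track in it. The legal paths are those that cross each vertex from one side to the other. Along a legal path the midpoint of the window moves without backtracking, so it traces a geodesic of $T$.

Legal paths can always be continued, and there are finitely many orbits of oriented edges. So there is a bi-infinite legal path $\lambda$ on which some element of $G$ acts as a nontrivial translation. Weight each edge of $R'$ by the number of translates of $\lambda$ that contain it. These weights are finite and invariant, and they satisfy the switch conditions. They therefore define an invariant family of disjoint curves carried by $R'$.

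Let $Z$ be the boundary of a thin invariant regular neighborhood of these curves. It has an invariant product neighborhood. Each of its components follows a bi-infinite legal path, so taking midpoints of windows maps it homeomorphically onto a line of $T$. This contradicts Lemma 4.3 and proves Theorem 4.1. ∎

## 5. Limiting actions on $\mathbb R$-trees

Let $(G,\mathcal P)$ be non-elementary. Let $\pi_n\colon G\to G_n$ be a sequence of *longer and longer* fillings: each finite subset of $G\smallsetminus\{1\}$ eventually misses all the filling kernels. By Theorem 2.1, the $\pi_n$ are eventually injective on each finite set. Suppose that $T_n$ is a nontrivial acylindrical $G_n$-tree.

Fix a finite generating set of $G$. Choose a vertex $x_n\in T_n$ minimizing the largest displacement of a generator, and let $D_n\ge1$ be this minimum. Fix a non-principal ultrafilter, to which limits and the words "almost all" refer.

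The ultralimit $T$ of the trees $(T_n,x_n)$, rescaled by $1/D_n$, is an $\mathbb R$-tree. By the choice of $x_n$, the group $G$ acts on $T$ without a fixed point. If $\lim D_n<\infty$, then $T$ is a simplicial $G$-tree. An element that is elliptic in almost all $T_n$ is elliptic in $T$, because it fixes the midpoint between $x_n$ and its image.

**Lemma 5.1.** *Suppose that $\lim D_n=\infty$. Then $T$ satisfies conditions (1) and (2) of Theorem 4.1. If $E\le G$ preserves a line of $T$, then $E$ has a finite-by-abelian subgroup of index at most two, and each infinite order element of $E$ is hyperbolic in almost all $T_n$.*

*Proof.* Suppose that an isometry of a tree moves both ends of a segment $J$ by less than $\epsilon\le|J|/10$. Then, outside the $\epsilon$-neighborhoods of the ends, it shifts $J$ along itself by an amount less than $\epsilon$. This amount is zero if the isometry is elliptic, and is its translation length otherwise. A product of at most $|J|/(3\epsilon)$ such isometries shifts the middle third of $J$ by the sum of the signed amounts.

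Approximate an arc $I\subset T$ by segments $I_n\subset T_n$. Let $N(I)$ be the group of elements that fix the middle third of $I_n$ for almost all $n$. Acylindricity gives $|N(I)|\le C$. An element that fixes $I$ and is elliptic in almost all $T_n$ lies in $N(I)$. This proves condition (1).

Let $E$ preserve a line $\ell$, and fix an arc $I\subset\ell$. Any product of commutators of elements translating $\ell$ lies in $N(I)$, as we see by applying the first paragraph to a much longer arc of $\ell$. So the translations in $E$ form a finite-by-abelian subgroup of index at most two. If $g\in E$ is elliptic in almost all $T_n$, then $g^2$ fixes $\ell$. Hence $g^2\in N(I)$, and $g$ has finite order.

Finally, let $I$ be loose and let $\epsilon\le|I|/(10(C+1))$. Each $g\in F_\epsilon(I)\smallsetminus N(I)$ is hyperbolic in almost all $T_n$. For $h\in F_\epsilon(I)$, the $C+1$ commutators $[g^i,h]$ with $0\le i\le C$ lie in $N(I)$. Two of them coincide, so $h$ commutes with a positive power of $g$.

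Thus any two elements of $F_\epsilon(I)\smallsetminus N(I)$ have the same axis in almost all $T_n$. These axes converge to a line $\ell_I$, which does not depend on $\epsilon$. The endpoints of $I$ are within $\epsilon$ of $\ell_I$ for every $\epsilon$, so $I\subset\ell_I$.

The same elements move every point of $\ell_I$ by at most $\epsilon$. So every arc $J\subset\ell_I$ is loose and has $\ell_J=\ell_I$. Two of these lines that share an arc are therefore equal, which proves condition (2). ∎

**Proposition 5.2.** *Suppose that the fillings are admissible. Let $\mathcal H$ be a finite family of finitely generated subgroups of $G$ that are elliptic in every $T_n$. Then $G$ splits relative to $\mathcal H$ over a subgroup $E$ satisfying one of the following.*

*(a) Each finitely generated subgroup of $E$ fixes an edge in almost all $T_n$.*

*(b) $E$ is elementary, and each of its infinite order elements is hyperbolic in almost all $T_n$.*

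*Proof.* If $\lim D_n<\infty$, the simplicial tree $T$ gives (a). So suppose that $\lim D_n=\infty$.

We claim that any $P\in\mathcal P$ which is not elliptic in $T$ is finitely presented. By admissibility we may assume that every $\pi_n(P)$ is slender. Some $g\in P$ is hyperbolic in $T$, and hence in almost all $T_n$. There the slender group $\pi_n(P)$ must preserve the axis of $g$. So $P$ preserves the limiting line in $T$. By Lemma 5.1 it is virtually finite-by-abelian. Being finitely generated, it is finitely presented.

It follows from (R1) that $G$ is finitely presented relative to $\mathcal H$ together with the members of $\mathcal P$ that are elliptic in $T$. Since $G$ contains a nonabelian free group, it preserves no line of $T$. Theorem 4.1 now gives a splitting over a subgroup $E$ that is finite or preserves a line. By Lemma 5.1, (R2) and (R3), the group $E$ satisfies (b). ∎

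### 5.1. Proof of Theorem 1.2

If $G$ is finite there is nothing to prove, and a two-ended group has an elementary splitting. So we may assume that $G$ is non-elementary.

If the theorem fails, there is a sequence of longer and longer admissible fillings with elementary splittings. Lemma 3.2 provides nontrivial acylindrical trees $T_n$ with elementary edge stabilizers. By Proposition 5.2, the group $G$ splits over some $E$ satisfying (a) or (b).

By hypothesis $E$ is not elementary, so (a) holds, and $E$ contains a loxodromic $g$ and an element $h\notin E(g)$. Then $\langle\pi_n(g),\pi_n(h)\rangle$ fixes an edge, and so is elementary, for almost all $n$. This contradicts Lemma 2.2. ∎

**Remark 5.3.** Groves and Manning ask whether their first theorem holds for all sufficiently long fillings [GM2, Question 4]. Theorem 1.2 answers this when the $P_i$ are finitely presented.

If one is willing to use the Rips machine, the answer is yes in general. By Lemma 5.1, an arc of $T$ either has stabilizer of order at most $C$, or lies in a line of $\mathcal L$ whose arcs all have the same stabilizer. So arc stabilizers satisfy the ascending chain condition, and unstable arcs have finite stabilizers. Then [Gu, Corollary 5.2] splits $G$ over an extension of an arc stabilizer by a cyclic group. Such a group contains no nonabelian free group, so it is elementary. Nothing else in this paper depends on this remark.

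### 5.2. Proof of Theorem 1.3

**Lemma 5.4.** *Let $S$ and $T$ be $\Gamma$-trees. Suppose that $S$ has finitely many orbits of edges, two-ended edge stabilizers, and no vertex of valence one. Suppose that the edge stabilizers of $T$ are elliptic in $S$, and that some edge stabilizer of $S$ is not elliptic in $T$. Then $\Gamma$ splits over a finite group relative to the edge stabilizers of $S$.*

*Proof.* If $s$ is an edge of $S$ and $\Gamma_s$ is not elliptic in $T$, then $\Gamma_s$ acts properly and cocompactly on a line $A_s\subset T$. Fix an edge $e$ of one of these lines. The edges $s$ with $e\subset A_s$ form finitely many $\Gamma_e$-orbits, and $\Gamma_e$ fixes a vertex $o$ of $S$. So we can choose such an $s$ farthest from $o$. Let $v$ be its far endpoint. Then $s$ is the only edge at $v$ whose line contains $e$.

Collapse all edges of $T$ outside the orbit $\Gamma_ve$. In the resulting $\Gamma_v$-tree, the edges at $v$ outside $\Gamma_vs$ have elliptic stabilizers. The images of the lines $A_{\gamma s}$, for $\gamma\in\Gamma_v$, partition the edges of this tree. Use them as cylinders, and let $T'$ be the tree of cylinders.

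The cylinder coming from $A_s$ has stabilizer $\Gamma_s$, which acts properly on it. So $T'$ has finite edge stabilizers, and the stabilizer of every edge at $v$ is elliptic in $T'$.

The group $\Gamma_v$ fixes no old vertex of $T'$, since $\Gamma_s$ fixes none. If it fixed a cylinder, then $\Gamma_v=\Gamma_s$. Every edge at $v$ would then have the line $A_s$, so $v$ would have valence one. Hence $T'$ is nontrivial. Refine $S$ at the orbit of $v$ using $T'$, and collapse the original edges of $S$. This gives the required splitting. ∎

Now let $(G,\mathcal P)$ be as in Theorem 1.3. It is non-elementary. Let $\mathcal P_{\mathcal M}$ consist of the members of $\mathcal P$ with more than one end.

*Step 1: $G$ has no splitting over a finite or parabolic subgroup relative to $\mathcal P_{\mathcal M}$.*

The edge group of such a splitting would be infinite and parabolic, since $G$ is one-ended. Form the cylinders of Lemma 3.2. Suppose that a one-ended $P\in\mathcal P$ is not elliptic in the splitting. Then every edge of its minimal subtree has infinite stabilizer in $P$. By almost malnormality these edges have a common label, so $P$ preserves a cylinder. Thus all of $\mathcal P$ is elliptic in the tree of cylinders, contrary to hypothesis.

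*Step 2: a maximal splitting.*

Call a minimal $G$-tree $S$, possibly a point, *cyclic* if $\mathcal P$ is elliptic in it and its edge stabilizers are two-ended and non-parabolic. Let $c(S)$ be the number of conjugacy classes of the groups $\hat G_e$, for edges $e$ of $S$. We claim that $c(S)$ is bounded.

Fix a presentation complex $X$ relative to $\mathcal P$, with $t$ orbits of triangles. Map it equivariantly to $S$, sending each triangle onto its tripod. The preimages of midpoints of edges form a family of tracks, which meet each triangle in three families of parallel arcs.

The minimal subtree of the dual tree maps onto $S$, and its edge stabilizers are infinite because $G$ is one-ended. So every $\hat G_e$ equals $\hat G_\tau$ for some track $\tau$ with infinite stabilizer. Parallel tracks have the same stabilizer. Moreover $\tau$ is parallel to a track containing the first or last arc of one of the three families in some triangle. Hence $c(S)\le6t$.

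Fix a cyclic $S$ with $c(S)$ maximal.

*Step 3: making the edge groups of $S$ elliptic.*

Suppose that the theorem fails. Long fillings are infinite. So by Stallings' theorem there are longer and longer admissible $\mathcal M$-finite fillings $G_n$ that split over finite or parabolic subgroups. Let $T_n$ be the Bass–Serre trees.

The kernel of $\pi_n$ is generated by elements elliptic in $S$, so $S_n=S/\ker\pi_n$ is a $G_n$-tree [Sr, I.5.4]. Its stabilizers are the images of those of $S$. In particular, finite and parabolic subgroups of $G_n$ are elliptic in $S_n$.

By Lemma 2.2, for large $n$ the edge stabilizers of $S_n$ are two-ended, and each proper inclusion $G_e<G_v$ remains proper. Since $S$ is minimal, $S_n$ then has no vertex of valence one. By Lemma 5.4 we may change $T_n$ so that the edge stabilizers of $S$ are elliptic in it. By Lemma 3.2 we may also make $T_n$ acylindrical, keeping its edge stabilizers finite or parabolic. The members of $\mathcal P_{\mathcal M}$ have finite image, so they too are elliptic.

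*Step 4: the contradiction.*

Proposition 5.2 gives a splitting of $G$ over some $E$, relative to $\mathcal P_{\mathcal M}$ and the edge stabilizers of $S$. Let $S'$ be its Bass–Serre tree. By Step 1 and (R2), the group $E$ contains a loxodromic element. Lemma 2.2 then excludes (a).

So (b) holds. Thus $E$ is two-ended, and $\hat E$ is conjugate to no $\hat G_e$, because the groups $G_e$ are elliptic in $T_n$. A one-ended member of $\mathcal P$ meets each conjugate of $E$ in a finite group, so it is elliptic in $S'$. Hence $S'$ is cyclic.

Replace each vertex $v$ of $S$ by a copy of $S'$ with its $G_v$-action. Attach the edges of $S$ equivariantly, at vertices fixed by their stabilizers. Let $S''$ be the minimal subtree of the resulting $G$-tree. The family $\mathcal P$ is elliptic in $S''$. Each edge stabilizer of $S''$ is infinite and fixes an edge of $S$ or $S'$. So $S''$ is cyclic.

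Finally, $S''$ maps equivariantly onto both $S$ and $S'$. So every edge stabilizer of $S$ or $S'$ contains an edge stabilizer of $S''$. This gives $c(S'')>c(S)$, a contradiction. ∎
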